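\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm,enumerate}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{assumption}[theorem]{Assumption}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\sK}{\mathcal{K}}
\newcommand{\sP}{\mathcal{P}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\eps}{\varepsilon}
\newcommand{\pd}{\partial}

\begin{document}

\title{Dimension drop for $p$-harmonic measure on Cantor sets}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove that the $p$-harmonic measure of a four-corner Cantor set has strictly smaller Hausdorff dimension than the set, for every $p$ for which this measure exists. This answers a question of Lewis for these sets. The result extends to corner sets in $\R^n$ with varying contraction ratios, and to planar self-similar Cantor sets with a suitable axis of symmetry, including all those contained in a line.
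\end{abstract}

\section{Introduction}

Let $n\ge2$ and $1<p<\infty$, and let $K\subset\R^n$ be compact. Suppose that $u$ is continuous in an open set $\Omega\supset K$, vanishes on $K$, and is positive and $p$-harmonic in $\Omega\setminus K$. Then there is a finite measure $\mu_u$ on $K$ such that
\begin{equation}\label{e:riesz}
\int\phi\,d\mu_u=-\int|\nabla u|^{p-2}\nabla u\cdot\nabla\phi\,dx\quad\text{for }\phi\in C_c^\infty(\Omega).
\end{equation}
We call $\mu_u$ a \emph{$p$-harmonic measure} on $K$. (If $p=2$ and $u$ is a Green function, this is the usual harmonic measure.) Write $\dim A$ for the Hausdorff dimension of a set $A$, and $\dim\mu_u$ for the least dimension of a Borel set of full measure. One says that there is a \emph{dimension drop} if
\begin{equation}\label{e:drop}
\dim\mu_u<\dim K.
\end{equation}

For $p=2$ the study of Cantor sets goes back to Carleson \cite{Car}. The inequality \eqref{e:drop} was proved for large classes of planar Cantor repellers in \cite{MV,Vol}, and \cite{UZ} covers all planar self-similar Cantor sets. Sets whose contraction ratios change from one generation to the next are treated in \cite{Bat,BZ}. For Ahlfors regular sets \eqref{e:drop} holds if $\dim K>n-1$, by \cite{Azz}, and also if $K$ lies in a hyperplane and $n-\frac32\le\dim K<n-1$, by \cite{Tol}. Ahlfors regularity alone is not sufficient: see \cite{DJJ,CJT}.

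The case $p\ne2$ was first considered by Bennewitz and Lewis \cite{BL}. That paper and its successors, for example \cite{LNP,LNV,ALV}, compare $\dim\mu_u$ with $n-1$. In particular \cite{ALV} gives $\dim\mu_u\le n-1$ when $p\ge n$ and $K$ is uniformly fat, and hence \eqref{e:drop} if also $\dim K>n-1$. Among the open problems in \cite{Le12}, Lewis asks whether \eqref{e:drop} holds for all $p$ when $K$ is a snowflake or a self-similar Cantor set, the model for the latter being the four-corner set. We know of no earlier result of this kind for Cantor sets with $\dim K<n-1$ and $p\ne2$.

When $p=2$, the function $u$ is the potential of $\mu_u$ up to a harmonic term, and two solutions with the same measure differ by a function which is harmonic across $K$. Neither fact is available when $p\neq2$. For $n\ge3$ one also lacks unique continuation and the strong comparison principle, both of which are open problems for the $p$-Laplacian. We show that reflection symmetry can take the place of these tools.

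We prove two theorems. The sets in them are defined in Section \ref{sec:sets}.

\begin{theorem}\label{T:corner}
Let $n\ge2$, $1\le d\le n$, $1<p<\infty$ and $0<\alpha\le\beta<\frac12$, and suppose that $2^d\alpha^{n-p}>1$. There exists $\eps=\eps(n,d,p,\alpha,\beta)>0$ with the following property. If $K=C_a^d\times\{0\}\subset\R^n$ is a corner set whose contraction ratios $a_1,a_2,\dots$ all lie in $[\alpha,\beta]$, then every $p$-harmonic measure $\mu$ on $K$ satisfies
\[
\dim\mu\le(1-\eps)\dim K.
\]
\end{theorem}

\begin{theorem}\label{T:mirror}
Let $1<p<\infty$, and let $K\subset\R^2$ be a self-similar Cantor set with $\dim K>2-p$, generated by the similarities $f_1,\dots,f_N$. Suppose that $K$ is symmetric about a line $L$, and that at least two of the $f_i$ map $L$ to itself. Then there exists $\eps=\eps(K,p)>0$ such that every $p$-harmonic measure $\mu$ on $K$ satisfies
\[
\dim\mu\le(1-\eps)\dim K.
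\]
\end{theorem}

\begin{remark}
(1) The condition $2^d\alpha^{n-p}>1$ is automatic if $p\ge n$, and if $\alpha=\beta$ it says that $\dim K>n-p$. A self-similar Cantor set with $\dim K\le n-p$ has zero $p$-capacity, so it is removable and carries no $p$-harmonic measure. For self-similar sets both theorems therefore cover the whole range of $p$. \\
(2) The four-corner sets are the case $n=d=2$ of Theorem \ref{T:corner}, which thus extends the theorem of Batakis \cite{Bat} on these sets to $p\ne2$. Theorem \ref{T:mirror} applies to every self-similar Cantor set contained in a line, with no restriction on the ratios or the positions of its pieces. \\
(3) David and Mayboroda \cite{DM} found a uniformly elliptic operator whose elliptic measure on the four-corner set of dimension one is comparable to Hausdorff measure. So the theorems cannot follow from the Harnack inequality and the comparison principle alone. \\
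(4) We do not treat snowflakes, and we do not settle the question for self-similar Cantor sets without symmetry; see Remark \ref{R:open}.
\end{remark}

Section \ref{sec:sets} describes the sets. In Section \ref{sec:harm} we collect the facts about $p$-harmonic functions that we need, and prove a comparison lemma for the measures $\mu_u$ which includes the case of equality (Lemma \ref{L:flux}). We also reduce \eqref{e:drop} to an estimate on a fixed number of generations, as is done for $p=2$ in \cite{Bou,Bat,Azz}.

Theorem \ref{T:corner} is proved in Section \ref{sec:corner}. The method of moving planes \cite{Ser} shows that at each scale the piece at a corner of $K$ has at least its share of the measure. If it had no more than its share, then a limiting solution would be symmetric near the corner. We rule this out by analytic continuation through a half-space in which the solution has no critical points. Section \ref{sec:mirror} contains the proof of Theorem \ref{T:mirror}. Its outline is that of \cite{MV,Vol}: failure of \eqref{e:drop} gives two solutions whose ratio is constant on $K$, and one has to show that they are proportional. We do this by counting sign changes along the axis.

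The letters $c$ and $C$ denote positive constants whose values are unimportant. They do not depend on the choice of $K$ within the family $\sK$ of Assumption \ref{a:family}.

\section{Cantor sets}\label{sec:sets}

\begin{definition}[Corner sets]
Let $a=(a_k)_{k\ge1}$ be a sequence in $(0,\frac12)$, and set $\ell_0=1$ and $\ell_k=a_1\cdots a_k$. Start from $[0,1]$, and at step $k$ replace each interval by the two closed subintervals of length $\ell_k$ at its ends. Let $C_a$ be the limiting set. For $1\le d\le n$ we call
\[
K_a=C_a^d\times\{0\}\subset\R^d\times\R^{n-d}
\]
a \emph{corner set}. We write $\sK(d,\alpha,\beta)$ for the family of sets $K_a$ with all $a_k\in[\alpha,\beta]$, and put $Q=[0,1]^d\times\{0\}$.
\end{definition}

\begin{definition}[Self-similar Cantor sets]
Let $N\ge2$, and let $f_1,\dots,f_N$ be similarities of $\R^n$ with ratios $r_i\in(0,1)$. A non-empty compact set $K$ is a \emph{self-similar Cantor set} generated by these maps if it is the disjoint union of the sets $f_i(K)$. Then $s=\dim K$ satisfies $\sum r_i^s=1$, and $K$ is Ahlfors $s$-regular; see \cite[Chapter 9]{Fal}.
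\end{definition}

Until the end of Section \ref{sec:harm} we treat the two kinds of set together.

\begin{assumption}\label{a:family}
The family $\sK$ is one of the following:
\begin{enumerate}[(a)]
\item $\sK=\sK(d,\alpha,\beta)$, where $0<\alpha\le\beta<\frac12$ and $2^d\alpha^{n-p}>1$;
\item $\sK=\{K\}$, where $K$ is a self-similar Cantor set with $s=\dim K>n-p$.
\end{enumerate}
\end{assumption}

For each $k\ge0$ a set $K\in\sK$ is the disjoint union of its \emph{pieces} $K_I$ of generation $k$, indexed by words $I$ of length $|I|=k$. We have $K_I=f_I(K^{(k)})$, where $K^{(k)}\in\sK$ and $f_I$ is a similarity of ratio $r_I$. In case (a) the alphabet is $\{0,1\}^d$, the map $f_I$ is a dilation by $r_I=\ell_k$ followed by a translation, and $K^{(k)}$ is the corner set of $(a_{k+1},a_{k+2},\dots)$; we put $\pi_I=2^{-dk}$. In case (b) we have $f_I=f_{i_1}\circ\dots\circ f_{i_k}$ and $K^{(k)}=K$, and we put $\pi_I=r_I^s$. In both cases
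\[
K_{IJ}=f_I\big(K^{(k)}_J\big),\qquad \pi_{IJ}=\pi_I\pi_J.
\]
Let $\nu$ be the probability measure on $K$ with $\nu(K_I)=\pi_I$.

We also fix an open set $G$ containing every member of $\sK$. In case (a) let $\rho=1-2\beta$ and $G=\{x:\dist(x,Q)<\rho\}$. In case (b) let $\rho=\min_{i\ne j}\dist(K_i,K_j)$ and $G=\{x:\dist(x,K)<\rho\}$. We write $\mathcal H^t_\infty$ for Hausdorff content.

\begin{lemma}\label{L:geom}
There exists $t_0>\max(0,n-p)$ such that the following hold for all $K\in\sK$.
\begin{enumerate}[(i)]
\item $K\cap f_I(G)=K_I$ for every word $I$.
\item $\mathcal H^{t_0}_\infty(K\cap B(\xi,r))\ge cr^{t_0}$ for $\xi\in K$ and $0<r\le1$.
\item If $t>\dim K$, then there are infinitely many $k$ such that $r_I^t\le\pi_I$ for all $I$ with $|I|=k$.
\end{enumerate}
\end{lemma}

\begin{proof}
Part (i) holds because $\dist(K_I,K\setminus K_I)\ge\rho r_I$. In case (b), part (ii) with $t_0=s$ follows from Ahlfors regularity, and (iii) is clear.

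In case (a), a ball of radius $r\in[\ell_{k+1},\ell_k]$ meets a bounded number of pieces of generation $k$. So if $2^{-dk}\le\ell_k^t$ for all $k\ge k_0$, then $\nu(B(x,r))\le Cr^t$ for $r\le\ell_{k_0}$, and $\dim K\ge t$ by the mass distribution principle. This proves (iii). Define $t_0$ by $\alpha^{t_0}=2^{-d}$; then $t_0>\max(0,n-p)$. For $t=t_0$ we can take $k_0=0$, so $\mathcal H^{t_0}_\infty(K)\ge c$ for all $K\in\sK$. Since $B(\xi,r)$ contains a piece $K_I$ with $r_I\ge cr$, part (ii) follows.
\end{proof}

We will use three facts from dimension theory; see \cite[Chapters II and IV]{HW}. Let $F\subset\R^n$ be closed and totally disconnected, with $n \ge 2$. First, every point has arbitrarily small open neighbourhoods whose boundaries miss $F$. Second, if $\Omega$ is open and connected then $\Omega\setminus F$ is connected and dense in $\Omega$. Third, a closed set which is a countable union of sets such as $F$ is totally disconnected.

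\section{$p$-harmonic functions and $p$-harmonic measure}\label{sec:harm}

\subsection{$p$-harmonic functions}

Write $A(z)=|z|^{p-2}z$ for $z\in\R^n$. A function is \emph{$p$-harmonic} if it is a continuous weak solution of $\dv A(\nabla u)=0$. This property is preserved by composition with similarities and by multiplication by constants. We refer to \cite{HKM} for the general theory, and for $p$-subharmonic functions. The following results are known.

\begin{proposition}\label{P:known}
Let $D\subset\R^n$ be open and let $u$ be $p$-harmonic in $D$.
\begin{enumerate}[(a)]
\item (Comparison principle, \cite[Chapter 7]{HKM}.) Suppose that $D$ is bounded, $v$ is $p$-subharmonic in $D$, and $u,v$ are continuous on $\overline D$. If $v\le u$ on $\pd D$, then $v\le u$ in $D$.
\item (Harnack inequality, \cite[Chapter 6]{HKM}.) If $u\ge0$ and $B(x,2r)\subset D$, then $\sup_{B(x,r)}u\le C\inf_{B(x,r)}u$.
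\item (\cite{Le83,Mor}.) The function $u$ is $C^1$, and is real analytic near any point where $\nabla u\ne0$. A locally bounded sequence of $p$-harmonic functions has a subsequence which converges in $C^1_{\rm loc}$ to a $p$-harmonic function.
\item (\cite{CM,Sar}.) $A(\nabla u)\in W^{1,2}_{\rm loc}(D;\R^n)$.
\item (\cite{Man}; see also \cite{Ale}.) Let $n=2$ and let $D$ be connected. If $u$ is not constant, then its critical points are isolated. If $v\le u$ is $p$-harmonic in $D$ and $v=u$ at some point, then $v=u$ in $D$.
\end{enumerate}
\end{proposition}

In higher dimensions the next lemma will serve instead of (e). Non-degeneracy of the gradient for monotone solutions is a basic tool in the work of Lewis and Nystr\"om; see for example \cite{LN}. We need only a qualitative version.

\begin{lemma}\label{L:nondeg}
Let $u$ be $p$-harmonic in a ball $B$, and suppose that there is a vector $e\in\R^n$ such that $\pd_eu:=e\cdot\nabla u\ge|\nabla u|$ in $B$. Then $\nabla u$ vanishes either everywhere or nowhere in $B$.
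\end{lemma}

\begin{proof}
Set $V=A(\nabla u)$ and $g=(\pd_eu)^{p-1}$. Then $g=\Psi(V)$, where
\[
\Psi(z)=|z|\max\big(1,\,e\cdot z/|z|\big)^{p-1},\qquad\Psi(0)=0.
\]
Since $\Psi$ is Lipschitz, Proposition \ref{P:known}(d) gives $g\in W^{1,2}_{\rm loc}(B)$. Let $Z=\{V=0\}=\{g=0\}$. Off $Z$ the function $u$ is smooth, and the chain rule gives $\pd_eV=M\nabla g$ with
\[
M=\frac1{p-1}\Big(\frac{|\nabla u|}{\pd_eu}\Big)^{p-2}\Big(\mathrm{Id}+(p-2)\frac{\nabla u\otimes\nabla u}{|\nabla u|^2}\Big).
\]
Put $M=\mathrm{Id}$ on $Z$. As $|\nabla u|\le\pd_eu\le|e|\,|\nabla u|$, the matrix $M$ is bounded and uniformly elliptic. Both $\pd_eV$ and $\nabla g$ vanish a.e.\ on $Z$, so $\pd_eV=M\nabla g$ a.e.\ in $B$. Hence $\dv(M\nabla g)=\pd_e\dv V=0$ in the sense of distributions. By Moser's Harnack inequality \cite[Theorem 8.20]{GT}, the continuous function $g\ge0$ is either identically zero or positive.
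\end{proof}

\subsection{$p$-harmonic measure}

\begin{definition}
For a closed set $F$ and an open set $\Omega$, let $\sP(F,\Omega)$ be the set of continuous functions on $\Omega$ which vanish on $F\cap\Omega$ and are positive and $p$-harmonic in $\Omega\setminus F$.
\end{definition}

A function $u\in\sP(F,\Omega)$ is $p$-subharmonic and locally bounded in $\Omega$. It is therefore a weak subsolution in $W^{1,p}_{\rm loc}(\Omega)$, and \eqref{e:riesz} defines a Radon measure $\mu_u$ carried by $F\cap\Omega$; see \cite[Chapters 7 and 21]{HKM}. By mollification, \eqref{e:riesz} holds for all continuous $\phi\in W^{1,p}(\Omega)$ with compact support. If $\lambda>0$ and $f$ is a similarity of ratio $r$, then
\begin{equation}\label{e:scale}
\mu_{\lambda u\circ f}(E)=\lambda^{p-1}r^{p-n}\mu_u(f(E)).
\end{equation}

\begin{lemma}\label{L:flux}
Let $E$ be a non-empty compact subset of an open set $D$, and let $u,v\in\sP(E,D)$ with $u\ge v$. Then
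\[
\mu_u(E)\ge\mu_v(E)>0.
\]
If $\mu_u(E)=\mu_v(E)$, then $u=v$ in a neighbourhood of $E$.
\end{lemma}

\begin{proof}
After shrinking $D$ we can assume that it is bounded, that $u$ and $v$ are continuous on $\overline D$, and that $v>0$ on $\pd D$. Fix $0<t<\min_{\pd D}v$, and set $u_t=\min(u,t)$ and $v_t=\min(v,t)$. The functions $t-u_t$ and $t-v_t$ have compact support in $D$ and equal $t$ on $E$. We use them in \eqref{e:riesz}. Since $\{u<t\}\subset\{v<t\}$, we obtain
\[
\int|\nabla u_t|^p=t\mu_u(E),\qquad
\int|\nabla v_t|^p=\int A(\nabla v_t)\cdot\nabla u_t=t\mu_v(E).
\]
As $t-v_t$ is not identically zero, $\mu_v(E)>0$. Further,
\[
t\big(\mu_u(E)-\mu_v(E)\big)=\int\Big(|\nabla u_t|^p-|\nabla v_t|^p-pA(\nabla v_t)\cdot(\nabla u_t-\nabla v_t)\Big).
\]
By the strict convexity of $z\mapsto|z|^p$ the integrand is non-negative, and vanishes only where $\nabla u_t=\nabla v_t$. This proves the inequality. In the case of equality, $u_t-v_t$ has zero gradient and compact support. So $u_t=v_t$, and $u=v$ on $\{v<t\}$.
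\end{proof}

We say that closed sets $F_j$ converge to $F$ if $\dist(\cdot,F_j)\to\dist(\cdot,F)$ locally uniformly.

\begin{lemma}\label{L:compact}
Let each $F_j$ be the image of a member of $\sK$ under a similarity of ratio at least $1$, and suppose that $F_j\to F$, where $F$ is closed and totally disconnected. Let $\Omega$ be open and connected, and let $x_0\in\Omega\setminus F$. Let $u_j\in\sP(F_j,\Omega_j)$ satisfy $u_j(x_0)=1$, where every compact subset of $\Omega$ lies in $\Omega_j$ for large $j$. Then a subsequence of $(u_j)$ converges locally uniformly in $\Omega$ to some $u\in\sP(F,\Omega)$. Along this subsequence
\begin{equation}\label{e:fluxconv}
\int\phi\,d\mu_{u_j}\to\int\phi\,d\mu_u
\end{equation}
for every $\phi\in C_c^\infty(\Omega)$ whose gradient vanishes near $F$.
\end{lemma}

\begin{proof}
Since $\Omega\setminus F$ is connected, Proposition \ref{P:known}(b),(c) give a subsequence which converges in $C^1_{\rm loc}(\Omega\setminus F)$ to a positive $p$-harmonic function $u$. Put $u=0$ on $F\cap\Omega$.

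Let $\xi\in F\cap\Omega$, and choose a bounded open set $D\ni\xi$ with $\overline D\subset\Omega$ and $\pd D\cap F=\emptyset$. For large $j$ the $u_j$ are uniformly bounded on $\pd D$, and hence in $D$. Lemma \ref{L:geom}(ii) and the lower bound for capacity in terms of Hausdorff content \cite[Section 5.1]{AH} show that the $F_j$ are uniformly $p$-fat at scales $r\le1$. That is, the $p$-capacity of $F_j\cap\overline{B(y,r)}$ relative to $B(y,2r)$ is at least $cr^{n-p}$ for $y\in F_j$. The boundary H\"older estimate for such sets \cite[Chapter 6]{HKM} gives $\kappa>0$ and $C'<\infty$, independent of $j$, such that
\[
u_j(x)\le C'\dist(x,F_j)^\kappa
\]
for $x$ in a neighbourhood of $\xi$ and all large $j$. It follows that $u$ is continuous in $\Omega$ and that the convergence is locally uniform. Finally, \eqref{e:fluxconv} follows from \eqref{e:riesz} and the convergence of the gradients off $F$.
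\end{proof}

Since $\phi$ can be chosen equal to $1$ near a given piece and $0$ near the rest of $F$, \eqref{e:fluxconv} shows that the measures of pieces pass to the limit.

\subsection{A sufficient condition for dimension drop}

The next result is a form of an argument of Bourgain \cite{Bou}; see also \cite{Bat,Azz}.

\begin{proposition}\label{P:drop}
Suppose that there exist $m\ge1$ and $\delta\in(0,1)$ such that
\begin{equation}\label{e:defect}
\sum_{|J|=m}\Big|\frac{\mu_v(K_J)}{\mu_v(K)}-\pi_J\Big|\ge\delta
\quad\text{for all }K\in\sK\text{ and }v\in\sP(K,G).
\end{equation}
Then there exists $\eps>0$ such that $\dim\mu\le(1-\eps)\dim K$ for every $K\in\sK$ and every $p$-harmonic measure $\mu$ on $K$.
\end{proposition}

\begin{proof}
Let $\mu=\mu_u$, where $u\in\sP(K,\Omega)$ and $K\subset\Omega$; we can assume that $\mu(K)=1$. If $k=|I|$ is large then $f_I(G)\subset\Omega$, and $u\circ f_I\in\sP(K^{(k)},G)$ by Lemma \ref{L:geom}(i). By \eqref{e:scale} and \eqref{e:defect}, the probability vectors $p_J=\mu(K_{IJ})/\mu(K_I)$ and $\pi_J$, $|J|=m$, satisfy
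\[
\delta^2\le\Big(\sum_J|p_J-\pi_J|\Big)^2\le4\sum_J\big(\sqrt{p_J}-\sqrt{\pi_J}\big)^2=8-8\sum_J\sqrt{p_J\pi_J}.
\]
So the sums $S_k=\sum_{|I|=k}(\mu(K_I)\pi_I)^{1/2}$ satisfy $S_{k+m}\le\theta^mS_k$ for large $k$, where $\theta=(1-\delta^2/8)^{1/m}$. Thus $S_k=O(\theta^k)$.

Let $\pi_*$ be the least value of $\pi_I$ with $|I|=1$, and choose $\eps\in(0,1)$ so that $\theta\pi_*^{-\eps/2}<1$. Call $K_I$ \emph{heavy} if $\mu(K_I)\ge\pi_I^{1-\eps}$. If $K_I$ is not heavy then $\mu(K_I)\le(\mu(K_I)\pi_I)^{1/2}\pi_I^{-\eps/2}$. Hence the pieces of generation $k$ which are not heavy have total mass at most $S_k\pi_*^{-k\eps/2}$, and this is summable in $k$. Let $X_j$ be the set of points which lie in a heavy piece in every generation $k\ge j$. By the Borel--Cantelli lemma, $\bigcup_jX_j$ has full measure.

Let $t>\dim K$. For the values of $k$ given by Lemma \ref{L:geom}(iii), the sum of $r_I^{(1-\eps)t}$ over the heavy pieces of generation $k$ is at most $1$. So $\dim X_j\le(1-\eps)t$ for every $j$, and the result follows.
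\end{proof}

\section{Proof of dimension drop for corner sets}\label{sec:corner}

Throughout this section $\sK=\sK(d,\alpha,\beta)$ satisfies the hypotheses of Theorem \ref{T:corner}. Fix a ball $\Omega\supset G$ with centre $z_0=(1,\dots,1)$. For $K=K_a\in\sK$ let $u_a\in\sP(K,\Omega)$ be the solution of the Dirichlet problem in $\Omega\setminus K$ with data $0$ on $K$ and $1$ on $\pd\Omega$. As $K$ is uniformly $p$-fat, $u_a$ is continuous on $\overline\Omega$. Let
\[
E_k=K\cap[0,\ell_k]^n
\]
be the piece of generation $k$ which contains the origin, and set
\[
q_k(a)=\frac{2^d\,\mu_{u_a}(E_{k+1})}{\mu_{u_a}(E_k)}.
\]
Theorem \ref{T:corner} will follow from an estimate at this one corner.

\begin{theorem}\label{T:gain}
We have $q_k(a)\ge1$ for all $k\ge0$. Moreover, there exist $k_0\ge0$ and $\eta>0$ such that $q_k(a)\ge1+\eta$ for all $k\ge k_0$ and all $K_a\in\sK$.
\end{theorem}

The proof needs two lemmas. For an open half-space $H$ let $\sigma_H$ be the reflection in $\pd H$.

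\begin{lemma}\label{L:reflect}
Let $K=K_a\in\sK$, and let $H$ be an open half-space such that $z_0\notin H$ and $\sigma_H(K\cap H)\subset K$. Then $u_a\ge u_a\circ\sigma_H$ in $\Omega\cap H$.
\end{lemma}

\begin{proof}
Since $z_0\notin H$, we have $\sigma_H(\Omega\cap H)\subset\Omega$. In $D=(\Omega\cap H)\setminus K$ the function $u_a$ is $p$-harmonic and $u_a\circ\sigma_H$ is $p$-subharmonic. The two functions agree on $\pd H$ and both vanish on $K\cap H$, while $u_a=1\ge u_a\circ\sigma_H$ on $\pd\Omega\cap H$. The comparison principle now gives the result.
\end{proof}

Lemma \ref{L:reflect} applies to two families of half-spaces. The first consists of
\begin{equation}\label{e:H1}
\{x:x_i<\ell_k/2\},\qquad 1\le i\le d,\ k\ge0;
\end{equation}
here we use that $C_a\cap[0,\ell_k]$ is symmetric about $\ell_k/2$. The second consists of
\begin{equation}\label{e:H2}
\{x:x\cdot e<t\},\qquad e\in[0,\infty)^n\setminus\{0\},\ t\le0.
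\end{equation}
These do not meet $K$. Note that the second family is invariant under dilations about the origin.

\begin{lemma}\label{L:continue}
Let $F\subset[0,\infty)^n$ be closed, with $0\in F$, and let $U\in\sP(F,\R^n)$. Suppose that $U\ge U\circ\sigma_H$ in $H$ for every half-space $H$ in \eqref{e:H2}. Let $\sigma$ be an isometry such that $U=U\circ\sigma$ near the origin. Then $U=U\circ\sigma$ in the half-space $\Pi=\{x_1<0\}$.
\end{lemma}

\begin{proof}
We first show that $U$ has no critical points in $\Pi$. Let $x\in\Pi$ and $e\in[0,\infty)^n\setminus\{0\}$, with $x\cdot e\le0$. Taking $t=x\cdot e$ in \eqref{e:H2}, we have $U(x-\tau e)\ge U(x+\tau e)$ for $\tau>0$, and therefore
\begin{equation}\label{e:mono}
e\cdot\nabla U(x)\le0.
\end{equation}
Fix $y\in\Pi$, and let $e_1,\dots,e_n$ be the standard basis. Put $w_1=e_1$, and $w_i=e_1+\vartheta e_i$ for $i\ge2$. If $\vartheta>0$ is small, then there is a ball $B\subset\Pi$ centred at $y$ such that $x\cdot w_i<0$ for all $x\in B$ and all $i$. The $w_i$ form a basis, so by \eqref{e:mono} there exists $c_y>0$ such that
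\[
-\sum_iw_i\cdot\nabla U=\sum_i|w_i\cdot\nabla U|\ge c_y|\nabla U|\quad\text{in }B.
\]
By Lemma \ref{L:nondeg}, $\nabla U$ vanishes everywhere or nowhere in $B$. So the set of critical points is open and closed in $\Pi$. It is not the whole of $\Pi$, since $U>0$ in $\Pi$ and $U(0)=0$. Hence it is empty.

Let $O$ be the interior of $\{x\in\Pi:U(x)=U(\sigma x)\}$, which is non-empty by hypothesis. Let $x\in\Pi\cap\overline O$. Then $U(\sigma x)=U(x)>0$, so $U\circ\sigma$ is $p$-harmonic near $x$. By continuity of the gradients, $\nabla(U\circ\sigma)(x)=\nabla U(x)\ne0$. Thus $U$ and $U\circ\sigma$ are both real analytic in a ball about $x$. They agree on a non-empty open subset of this ball, and so $x\in O$. Since $\Pi$ is connected, $O=\Pi$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T:gain}]
The piece $E_k$ is the union of $2^d$ pieces $E_{k,\omega}$, $\omega\in\{0,1\}^d$, where $\omega_i=0$ if the piece lies in $\{x_i<\ell_k/2\}$. In particular $E_{k,0}=E_{k+1}$. Suppose that $\omega_i=0$, and let $H$ be the half-space \eqref{e:H1}. Then $\sigma_H(E_{k,\omega})=E_{k,\omega'}$, where $\omega'$ is obtained from $\omega$ by changing $\omega_i$ to $1$. Near $E_{k,\omega}$ the functions $u_a$ and $u_a\circ\sigma_H$ both vanish exactly on $E_{k,\omega}$, so Lemmas \ref{L:reflect} and \ref{L:flux} give $\mu_{u_a}(E_{k,\omega})\ge\mu_{u_a}(E_{k,\omega'})$. Changing one coordinate at a time, we obtain
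\begin{equation}\label{e:largest}
\mu_{u_a}(E_{k+1})\ge\mu_{u_a}(E_{k,\omega})\quad\text{for all }\omega\in\{0,1\}^d.
\end{equation}
Hence $q_k(a)\ge1$.

Suppose that the second assertion is false. Then there are sequences $a^{(j)}$ and integers $k_j\to\infty$ such that $q_{k_j}(a^{(j)})\to1$. Passing to a subsequence, we can assume that $a^{(j)}_{k_j+i}\to b_i\in[\alpha,\beta]$ for every $i\in\mathbb Z$. Let $\lambda_j$ be the length $\ell_{k_j}$ for the sequence $a^{(j)}$. The sets $\lambda_j^{-1}K_{a^{(j)}}$ converge to the increasing union
\[
F=\bigcup_{i\ge0}(b_0b_{-1}\cdots b_{-i})^{-1}K_{(b_{-i},b_{-i+1},\dots)}.
\]
This set is closed and totally disconnected, lies in $[0,\infty)^n$, and contains the points $0$ and $b_0^{-1}e_1$. The set $E=F\cap[0,1]^n$ is the corner set $K_{(b_1,b_2,\dots)}$, and is at a positive distance from $F\setminus E$.

Let $x_0=(-1,\dots,-1)$ and
\[
U_j(x)=u_{a^{(j)}}(\lambda_jx)/u_{a^{(j)}}(\lambda_jx_0).
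\]
By Lemma \ref{L:compact} a subsequence converges to some $U\in\sP(F,\R^n)$. The inequalities of Lemma \ref{L:reflect} pass to the limit. So $U\ge U\circ\sigma_H$ in $H$ for all $H$ in \eqref{e:H2}, and
\begin{equation}\label{e:mirror}
U\ge U\circ\sigma\ \text{ in }\{x_1<\tfrac12\},\quad\text{where }\sigma(x)=(1-x_1,x_2,\dots,x_n).
\end{equation}

Let $E'$ be the piece of $E$ of generation one which contains the origin. By \eqref{e:largest} and \eqref{e:fluxconv}, $E'$ has the largest $\mu_U$-measure among the $2^d$ pieces of generation one. Since $q_{k_j}(a^{(j)})\to1$, we also have $\mu_U(E')=2^{-d}\mu_U(E)$. So all these pieces have the same measure, and in particular
\[
\mu_U(E')=\mu_U(\sigma E')=\mu_{U\circ\sigma}(E').
\]
Near $E'$ both $U$ and $U\circ\sigma$ vanish exactly on $E'$. By \eqref{e:mirror} and the case of equality in Lemma \ref{L:flux}, $U=U\circ\sigma$ near $E'$. Lemma \ref{L:continue} then gives $U=U\circ\sigma$ in $\{x_1<0\}$. But the point $x=(1-b_0^{-1})e_1$ lies in this half-space, and $U(x)>0=U(\sigma x)$. This contradiction completes the proof.
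\end{proof}

To pass from $u_a$ to other solutions we use the boundary Harnack principle. Hara \cite{Har} has recently proved this principle for $p$-harmonic functions in uniform domains. For Cantor sets the version that we need is elementary.

\begin{lemma}\label{L:bhp}
There exists $C_1$ such that for all $K\in\sK$, all $u,v\in\sP(K,G)$ and all words $J$,
\[
\frac{\mu_u(K_J)}{\mu_u(K)}\le C_1\frac{\mu_v(K_J)}{\mu_v(K)}.
\]
\end{lemma}

\begin{proof}
Let $G'=\{x:\dist(x,Q)<\rho/2\}$. Its boundary is compact and connected, and is at distance at least $\rho/2$ from $K\cup\pd G$. By the Harnack inequality there exists $\lambda>0$ such that $\lambda v\le u\le C\lambda v$ on $\pd G'$. By the comparison principle the same holds in $G'$. Lemma \ref{L:flux} and \eqref{e:scale} now give
\[
\lambda^{p-1}\mu_v(K)\le\mu_u(K),\qquad\mu_u(K_J)\le(C\lambda)^{p-1}\mu_v(K_J),
\]
and the result follows.
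\end{proof}

\begin{proof}[Proof of Theorem \ref{T:corner}]
Choose $m>k_0$ so that $(1+\eta)^{m-k_0}\ge2C_1$. Let $K=K_a\in\sK$ and $v\in\sP(K,G)$. By Lemma \ref{L:bhp} and Theorem \ref{T:gain},
\[
\frac{\mu_v(E_m)}{\mu_v(K)}\ge\frac{\mu_{u_a}(E_m)}{C_1\,\mu_{u_a}(K)}=\frac{2^{-dm}}{C_1}\prod_{k=0}^{m-1}q_k(a)\ge2\cdot2^{-dm}.
\]
So \eqref{e:defect} holds with $\delta=2^{-dm}$, and Proposition \ref{P:drop} applies.
\end{proof}

\section{Proof of dimension drop for symmetric self-similar sets}\label{sec:mirror}

Now let $n=2$ and $\sK=\{K\}$, where $K$ is a self-similar Cantor set with $\dim K>2-p$. The first two lemmas do not use any symmetry.

\begin{lemma}\label{L:exact}
Suppose that there are no $m$ and $\delta$ for which \eqref{e:defect} holds. Then there exists $v\in\sP(K,G)$ with $\mu_v=\nu$.
\end{lemma}

\begin{proof}
For each $m\ge2$ there exists $v_m\in\sP(K,G)$ with $\mu_{v_m}(K)=1$ and $\sum_{|J|=m}|\mu_{v_m}(K_J)-\pi_J|<1/m$. Thus $\mu_{v_m}(K_J)\to\pi_J$ for every word $J$.

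The set $G$ has finitely many components. Let $G_0$ be one of them, and fix $x_0\in G_0\setminus K$. The set $K\cap G_0$ is a non-empty finite union of pieces. By Lemma \ref{L:compact}, along a subsequence $v_m/v_m(x_0)$ converges in $G_0$ to some $w\in\sP(K,G_0)$, and
\[
v_m(x_0)^{1-p}\mu_{v_m}(K\cap G_0)\to\mu_w(K\cap G_0)\in(0,\infty).
\]
Since $\mu_{v_m}(K\cap G_0)\to\nu(K\cap G_0)>0$, the numbers $v_m(x_0)$ have a finite positive limit. Treating each component in turn, we find a subsequence of $(v_m)$ which converges to some $v\in\sP(K,G)$. By \eqref{e:fluxconv}, $\mu_v(K_J)=\pi_J$ for all $J$.
\end{proof}

For $p=2$ the next lemma is a qualitative form of a lemma in \cite{Car,MV}.

\begin{lemma}\label{L:ratio}
If $u,v\in\sP(K,G)$, then $u/v$ extends to a positive continuous function on $G$. If $\mu_u=\mu_v$, then this function equals $1$ on $K$.
\end{lemma}

\begin{proof}
Let $\xi\in K$, and let $\lambda_-\le\lambda_+$ be the lower and upper limits of $u/v$ at $\xi$. Let $D$ be an open neighbourhood of $\xi$ with $\overline D\subset G$ and $\pd D\cap K=\emptyset$. The comparison principle in $D\setminus K$ gives
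\begin{equation}\label{e:minmax}
0<\min_{\pd D}\frac uv\le\lambda_-\le\lambda_+\le\max_{\pd D}\frac uv<\infty.
\end{equation}
Let $I_k$ be the word of length $k$ with $\xi\in K_{I_k}$. Along a subsequence, $f_{I_k}^{-1}(\xi)$ converges to a point $y\in K$. Let $B=B(y,\rho)\subset G$, fix $x_0\in B\setminus K$, and set
\[
u_k=\frac{u\circ f_{I_k}}{v(f_{I_k}(x_0))},\qquad v_k=\frac{v\circ f_{I_k}}{v(f_{I_k}(x_0))}.
\]
The sets $f_{I_k}(B)$ shrink to $\xi$. So by Lemma \ref{L:compact}, along a further subsequence $u_k\to U$ and $v_k\to V$, where $U,V\in\sP(K,B)$ and $\lambda_-V\le U\le\lambda_+V$.

Choose an open set $D'\ni y$ with $\overline{D'}\subset B$ and $\pd D'\cap K=\emptyset$. For large $k$ we can take $D=f_{I_k}(D')$ in \eqref{e:minmax}, and so $\max_{\pd D'}u_k/v_k\ge\lambda_+$. Hence $U=\lambda_+V$ at some point of $\pd D'$. As $B\setminus K$ is connected, Proposition \ref{P:known}(e) gives $U=\lambda_+V$ in $B$. In the same way $U=\lambda_-V$. Thus $u/v$ has a limit $\lambda\in(0,\infty)$ at $\xi$, and since $\xi$ is arbitrary this proves the first assertion.

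Finally, Lemma \ref{L:flux} and \eqref{e:scale} show that $\mu_u(K_{I_k})/\mu_v(K_{I_k})\to\lambda^{p-1}$. So $\lambda=1$ if $\mu_u=\mu_v$.
\end{proof}

From now on we assume the hypotheses of Theorem \ref{T:mirror}. We take $L$ to be the $x_1$-axis, write $\sigma$ for the reflection in $L$, and number the maps so that $f_1(L)=f_2(L)=L$. Then $f_1$ and $f_2$ commute with $\sigma$, and their fixed points $\xi_1$ and $\xi_2$ are distinct points of $K\cap L$. For $i=1,2$ let
\[
F_i=\bigcup_{k\ge0}f_i^{-k}(K).
\]
The union is increasing, and $f_i(F_i)=\sigma(F_i)=F_i$. By Lemma \ref{L:geom}(i),
\[
F_i\cap f_i^{-k}(G)=f_i^{-k}(K)\quad\text{for }k\ge0.
\]
Every compact set lies in $f_i^{-k}(G)$ for large $k$. So $F_i$ is closed and totally disconnected, $f_i^{-k}(K)\to F_i$, and $F_i\cap G=K$.

\begin{lemma}\label{L:differ}
$F_1\ne F_2$.
\end{lemma}

\begin{proof}
If $F_1=F_2$, then the non-empty closed set $F_1\cap L$ is invariant under the group of affine maps of $L$ generated by $f_1$ and $f_2$. These two maps have different fixed points, so their commutator is a non-trivial translation of $L$. Conjugating it by powers of $f_1$ gives arbitrarily short translations. Hence $L\subset F_1$, which is impossible.
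\end{proof}

\begin{lemma}\label{L:even}
Suppose that $v\in\sP(K,G)$ and $\mu_v=\nu$. Then for $i=1,2$ there exists $U_i\in\sP(F_i,\R^2)$ such that $U_i\circ\sigma=U_i$ and the restriction of $\mu_{U_i}$ to $K$ is $\nu$.
\end{lemma}

\begin{proof}
Fix $x_0\in G\setminus K$. By Lemma \ref{L:compact} a subsequence of the functions $v\circ f_i^k/v(f_i^k(x_0))$ converges to some $U_i\in\sP(F_i,\R^2)$. By \eqref{e:scale} the measure of each of these functions, restricted to $K$, is a multiple of $\nu$. The same is then true of $U_i$, and the multiple is positive by Lemma \ref{L:flux}. We multiply $U_i$ by a constant to make it $1$.

Since $v\circ\sigma\in\sP(K,G)$, Lemma \ref{L:ratio} shows that $(v\circ\sigma)/v$ has a limit at $\xi_i$. This limit is $1$, because the ratio is $1$ on $(G\cap L)\setminus K$. As $f_i$ commutes with $\sigma$, and $f_i^k(x)\to\xi_i$ for every $x$, it follows that $U_i\circ\sigma=U_i$.
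\end{proof}

The next lemma is the main step. The use of the maximum principle to bound the number of sign changes by that of the boundary data is a classical device for planar elliptic equations; see for example \cite{Ale}.

\begin{lemma}\label{L:rigid}
Let $U_1$ and $U_2$ be as in Lemma \ref{L:even}. Then $U_1=U_2$.
\end{lemma}

\begin{proof}
By Lemma \ref{L:ratio} the function $h=U_1/U_2$ is continuous on $G$ and equals $1$ on $K$. Also $h\circ\sigma=h$. Let $Z$ be the union of $F_1$, $F_2$ and the sets of critical points of $U_i$ in $\R^2\setminus F_i$, $i=1,2$. Then $Z$ is closed, and it is totally disconnected since the critical points are isolated. So $\R^2\setminus Z$ is connected, and $U_1$, $U_2$ are real analytic there.

Let $B=B(\xi_1,\rho)\subset G$, and let $B^+$ be its open upper half. Choose points $z_-<\xi_1<z_+$ in $(L\cap B)\setminus Z$. As $B^+\setminus Z$ is connected, there is a simple polygonal arc $\gamma$ from $z_-$ to $z_+$ which lies in $B^+\setminus Z$ apart from its endpoints. Let $\Delta\subset B$ be the closed Jordan domain bounded by $\gamma$ and $[z_-,z_+]$. Since $h$ is real analytic near $\gamma$, we can divide $\gamma$ into a finite number $q$ of subarcs on each of which $h$ is monotone.

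Let $\lambda>0$. We say that a finite sequence of points is \emph{$\lambda$-alternating} if the values of $h-\lambda$ at these points are non-zero and alternate in sign. A $\lambda$-alternating sequence which is ordered along $\gamma$ has at most $q+1$ terms. We claim that the same bound holds for an increasing $\lambda$-alternating sequence in $(z_-,z_+)$.

To see this, let $O$ be a component of $\{x\in\Delta:h(x)>\lambda\}$, and suppose that $O$ does not meet $\gamma$. Then $\widetilde O=O\cup\sigma(O)$ is open in $\R^2$, and $h=\lambda$ on $\pd\widetilde O$. Since $U_1$ and $U_2$ both vanish on $K$, we have $U_1=\lambda U_2$ on the boundary of $\widetilde O\setminus K$. The comparison principle gives $h=\lambda$ in $\widetilde O\setminus K$, a contradiction. So $O$ meets $\gamma$, and the same is true of each component of $\{x\in\Delta:h(x)<\lambda\}$.

Now let $y_1<\dots<y_m$ be a $\lambda$-alternating sequence in $(z_-,z_+)$. Each $y_j$ can be joined to a point $y_j'\in\gamma$ by a path in $\Delta$ on which $h-\lambda$ does not vanish. The paths from $y_j$ and $y_{j+1}$ are disjoint, so their endpoints do not interlace on $\pd\Delta$. Hence $y_j'$ precedes $y_{j+1}'$ on $\gamma$. Thus $y_1',\dots,y_m'$ is $\lambda$-alternating and ordered along $\gamma$, and $m\le q+1$. This proves the claim.

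Call a component of $L\setminus K$ a \emph{gap} if both its endpoints lie in $(z_-,z_+)$. The points $f_1^k(\xi_2)\in K\cap L$ are distinct and converge to $\xi_1$, so there are infinitely many gaps. Suppose that $q+1$ gaps each contain a point where $h>1$. Choose $\lambda>1$ less than the values of $h$ at all these points. These points, together with the right endpoints of their gaps, where $h=1$, form an increasing $\lambda$-alternating sequence with $2q+2$ terms. This contradicts the claim. So at most $q$ gaps contain a point where $h>1$, and likewise at most $q$ contain a point where $h<1$. There is therefore a gap on which $U_1=U_2$.

Choose a point $z\notin Z$ in this gap. By symmetry $\pd_2U_1=\pd_2U_2=0$ on the gap, so $U_1$ and $U_2$ have the same Cauchy data on $L$ near $z$. Near $z$ both are real analytic solutions, with non-zero gradient, of
\[
\sum_{j,k=1}^2\Big(\delta_{jk}+(p-2)\frac{\pd_jU\,\pd_kU}{|\nabla U|^2}\Big)\pd_{jk}U=0.
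\]
The coefficient of $\pd_{22}U$ is positive, so the uniqueness part of the Cauchy--Kovalevskaya theorem gives $U_1=U_2$ near $z$. By analytic continuation $U_1=U_2$ in $\R^2\setminus Z$, and by continuity everywhere.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T:mirror}]
By Proposition \ref{P:drop} it is enough to show that \eqref{e:defect} holds for some $m$ and $\delta$. If it does not, then Lemmas \ref{L:exact} and \ref{L:even} give functions $U_1$ and $U_2$ with zero sets $F_1$ and $F_2$. These functions are equal by Lemma \ref{L:rigid}, which contradicts Lemma \ref{L:differ}.
\end{proof}

\begin{remark}\label{R:open}
We do not know whether the symmetry in Theorem \ref{T:mirror} can be dispensed with when $p\ne2$. If \eqref{e:drop} failed for some planar self-similar Cantor set, then by Lemmas \ref{L:exact} and \ref{L:ratio} there would be a function $v\in\sP(K,G)$ such that each ratio $(v\circ f_i)/v$ is constant on $K$. What is missing is a substitute for Lemma \ref{L:rigid}, showing that these ratios are then constant near $K$.
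\end{remark}

We end with some sets covered by the two theorems.

\begin{example}
(1) The four-corner set with ratio $\frac14$ has dimension one. For every $p\in(1,\infty)$ its $p$-harmonic measures have dimension less than one, and so are singular with respect to length. \\
(2) The middle-thirds Cantor set, placed on a line in $\R^n$, is a corner set with $d=1$. So \eqref{e:drop} holds for it for all $p>n-\log2/\log3$. \\
(3) Let $N$ be even, identify $\R^2$ with $\mathbb C$, and let $f_j(z)=rz+(1-r)e^{2\pi ij/N}$ for $1\le j\le N$, with $r$ small enough that the pieces are disjoint. The resulting set is symmetric about the real axis, which is preserved by $f_N$ and $f_{N/2}$. So \eqref{e:drop} holds for all $p>1$ with $p>2-\log N/\log(1/r)$.
\end{example}

\end{document}
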